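\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\NW}{\mathit{NW}}

\title{Approximate EFX with Few Unallocated Goods\\ through a Greedy Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM} proved that, for $n$ agents with additive valuations, a $(1-\eps)$-EFX allocation with at most $64(n/\eps)^{4/5}$ unallocated goods can be computed in polynomial time. Their proof and its later improvements first reduce the problem to the rainbow cycle number $R(d)$ and then bound this number.

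We give a short direct proof. It uses one digraph, whose vertices are the agents, and one greedy pass over the unallocated goods. The algorithm is deterministic, leaves at most $\sqrt{(n\ln n)/\eps}$ goods unallocated, and retains the Nash welfare guarantee of~\cite{CGMMM}. As a supplement, we show that replacing the greedy pass by a contraction argument leaves fewer than $\sqrt{2n/\eps}$ goods and proves $R(d)\le 2d-1$. The previous best bound was $R(d)<ed$, and $O(\sqrt{n/\eps})$ unallocated goods had been achieved only by a randomized algorithm.
\end{abstract}

\section{Introduction}
Fair division asks how to share resources among people who value them differently. When the resources cannot be split, some envy is unavoidable, and the question becomes how little of it one can guarantee.

\paragraph{Discrete Fair Division.} An instance has a set $[n]$ of agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and her valuation is \emph{additive}: $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} $X=\langle X_1,\dots,X_n\rangle$ consists of disjoint bundles $X_i\subseteq M$. Allocations may be partial. The unallocated goods form the \emph{pool} $P=M\setminus\bigcup_i X_i$.

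\paragraph{EFX Allocations.} An allocation is \emph{$\alpha$-EFX} if $v_i(X_i)\ge \alpha\cdot v_i(X_j\setminus\{g\})$ for all agents $i,j$ and all $g\in X_j$. The case $\alpha=1$ is \emph{envy-freeness up to any good} (EFX)~\cite{CKMPSW}. Chaudhury, Kavitha, Mehlhorn and Sgouritsa~\cite{CKMS} showed that EFX is attainable with $|P|\le n-1$. The main theorem of~\cite{CGMMM} is that a small loss in fairness makes the pool sublinear: $(1-\eps)$-EFX is attainable in polynomial time with $|P|\le 64(n/\eps)^{4/5}$. Our purpose is to give a simple proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2]$. A deterministic algorithm, running in time polynomial in the input size and $1/\eps$, computes a $(1-\eps)$-EFX allocation with
\[ |P|\le\sqrt{(n\ln n)/\eps}. \]
The algorithm may be started from any $(1-\eps)$-EFX allocation, and it never lowers an agent's value for her own bundle.
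\end{theorem}

Since $\ln n\le\sqrt n$, this bound is at most $(n/\eps)^{3/4}$. It is therefore below $64(n/\eps)^{4/5}$ for all $n$ and $\eps$. The earlier proofs of a sublinear bound pass through the following quantity.

\begin{definition}[\cite{CGMMM}]\label{def:R}
Call a multipartite digraph \emph{$d$-admissible} if its parts are nonempty and have size at most $d$, and each vertex has an in-neighbor in every part other than its own. The \emph{rainbow cycle number} $R(d)$ is the maximum number of parts of a $d$-admissible digraph in which every cycle has two vertices in a common part.
\end{definition}

The reduction in~\cite{CGMMM} gives $|P|\le 2n/(\eps d)+R(d)$ for every $d$, and that paper shows $d\le R(d)\le d^4+d$. The upper bound was lowered to $d^{2+o(1)}$ by Berendsohn, Boyadzhiyska and Kozma~\cite{BBK}, and to $O(d\log d)$ by Akrami et al.~\cite{AACGMM} and by Chashm Jahan et al.~\cite{JSSS}. Recently Sivashankar~\cite{Siv} proved $R(d)<ed$ by counting permutations. This gives $O(\sqrt{n/\eps})$ unallocated goods with a randomized algorithm, whose derandomization is left open there. The graph arguments in~\cite{AACGMM,Siv} are short, but both need the whole reduction to say anything about allocations.

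Our proof of Theorem~\ref{thm:main} uses neither the reduction nor $R(d)$. It is given in full in Sections~\ref{sec:prelim} and~\ref{sec:main}. Exchanging one of its lemmas for a longer one also improves the best known bounds.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} also holds with the bound $|P|<\sqrt{2n/\eps}$. Moreover, $R(d)\le 2d-1$ for all $d\ge1$. In a $d$-admissible digraph with $k\ge 2d$ parts, a cycle with at most one vertex in each part can be found deterministically in time polynomial in $k$.
\end{theorem}

\subsection{Keeping the Nash welfare high}
The \emph{Nash welfare} of $X$ is $\NW(X)=(\prod_i v_i(X_i))^{1/n}$. Our algorithm never decreases it. We can therefore use the same starting allocation as~\cite{CGMMM} and obtain the same approximation of the maximum Nash welfare.

\subsection{Further Related Work}
For additive valuations, complete EFX allocations exist for three agents~\cite{CGM}, and complete $0.618$-EFX allocations exist for any number of agents~\cite{AMN}; see~\cite{HV} for recent progress on this factor. For general monotone valuations, complete EFX allocations need not exist~\cite{NoEFX}. The bound $2d-2$ was known for the variant of $R(d)$ in which the edges from one part to another form a perfect matching~\cite{AACGMM,BBK}.

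\medskip
\noindent\textbf{Organization.} Section~\ref{sec:tech} explains the idea and its sources. Sections~\ref{sec:prelim} and~\ref{sec:main} prove Theorem~\ref{thm:main}. Section~\ref{sec:sharp}, which is not needed for that proof, establishes Theorem~\ref{thm:sharp}. Section~\ref{sec:nash} treats Nash welfare.

\section{Our Techniques}\label{sec:tech}

\paragraph{Reserving each good for one agent.} We improve an allocation by passing bundles around a cycle of agents. An envied bundle can be passed on as it is. An unenvied bundle is first enlarged by a good from the pool and then trimmed. The only obstacle is that two agents on the cycle may need the same pool good.

We avoid this by reserving each pool good for a single recipient before looking for a cycle. A cycle enters each agent at most once, so no conflict can arise. It remains to choose the reservations so that every bundle can still be passed to somebody. This is a covering problem, and the greedy choice solves it: reserve each good for the agent who can use it with the most bundles that have no taker yet.

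\paragraph{Comparison with earlier proofs.} We do not make the envy graph acyclic, assign sources to agents, or route bundles along paths from sources. We do not divide the goods by demand, so there is no threshold $d$ to optimize. Each agent is a single vertex, so there is no multipartite graph of copies, and a cycle needs no cleaning before it is used. Finally, there is no random choice to derandomize.

\paragraph{Sources of the ideas.} Champions and the update rules are due to~\cite{CKMS}, which builds on envy cycle elimination~\cite{LMMS}. We use variants of their $(1-\eps)$ versions from~\cite{CGMMM}. Observation~\ref{obs:count} condenses two observations of~\cite{CGMMM}. The closest relative of our greedy step is the argument of~\cite{AACGMM}, which picks a random vertex from each part and shows that every picked vertex is likely to have a picked in-neighbor. Our analysis is the usual one for greedy set cover. Section~\ref{sec:sharp} was suggested by the induction of Chv\'atal and Szemer\'edi~\cite{CS} for short directed cycles; contraction arguments for $R(d)$ also appear in~\cite{BBK}.

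\section{Preliminaries and Tools}\label{sec:prelim}
We write $S\cup g$ and $S\setminus g$ for $S\cup\{g\}$ and $S\setminus\{g\}$. Fix an allocation $X$, and call $v_i(X_i)$ the \emph{value} of agent $i$. For a set $S$ of goods, we say that
\begin{itemize}
\item agent $i$ \emph{envies} $S$ if $v_i(X_i)<v_i(S)$,
\item agent $i$ \emph{heavily envies} $S$ if $v_i(X_i)<(1-\eps)\,v_i(S)$, and
\item $S$ is \emph{safe} if no agent heavily envies $S\setminus g$ for any $g\in S$.
\end{itemize}
Thus $X$ is $(1-\eps)$-EFX exactly when all its bundles are safe. A safe set stays safe as long as no agent's value drops. Hence \emph{an update preserves $(1-\eps)$-EFX if it hands out only safe sets and lowers no value.} We call such an update \emph{valid}.

\begin{observation}\label{obs:champion}
If some agent heavily envies $S$, then we can find in polynomial time a safe set $Z\subseteq S$ and an agent $i$ who heavily envies $Z$.
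\end{observation}
\begin{proof}
Delete goods one at a time, as long as some deletion leaves a set that somebody heavily envies. The final set is heavily envied and safe.
\end{proof}

We call $i$ the \emph{champion} of $S$ and $Z$ the \emph{witness}.

\paragraph{Two update rules.} Both of the following updates are valid.
\begin{itemize}
\item[$U_1$:] If nobody heavily envies $X_j\cup g$, for some agent $j$ and some $g\in P$, then add $g$ to $X_j$.
\item[$U_2$:] If somebody heavily envies $P$, then the champion of $P$ takes the witness and returns her old bundle to the pool.
\end{itemize}

\section{Bounding the Number of Unallocated Goods}\label{sec:main}
In this section we prove Theorem~\ref{thm:main}. Let $X$ be a $(1-\eps)$-EFX allocation. We look for a third update under the assumption that
\begin{equation}\tag{$*$}
\text{$P\neq\emptyset$ and neither $U_1$ nor $U_2$ applies.}
\end{equation}
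In particular, every set $X_j\cup g$ with $g\in P$ has a champion.

\paragraph{Claim graph.} The \emph{claim graph} is a digraph on the agents, with loops and parallel edges allowed. Each edge \emph{carries} a set of goods. The edges leaving agent $j$ are as follows.
\begin{itemize}
\item If somebody envies $X_j$, there is one unlabeled edge from $j$ to one such agent. It carries $X_j$.
\item Otherwise, for each $g\in P$, there is one edge with label $g$ from $j$ to the champion of $X_j\cup g$. It carries the witness.
\end{itemize}
In both cases the carried set is safe, and the head of the edge envies it. The envy is heavy if the edge is labeled.

Cycles are directed and repeat no vertex, and a loop counts as a cycle. A cycle is \emph{rainbow} if no label occurs on it twice. Such a cycle gives our third rule.
\begin{itemize}
\item[$U_3$:] Each agent on a rainbow cycle replaces her bundle by the set carried by the cycle edge entering her. All goods left without an owner form the new pool.
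\end{itemize}
The edges of the cycle have distinct tails and repeat no label. So the sets they carry are disjoint from one another and from the bundles of the agents off the cycle. Hence $U_3$ is a valid update.

A rainbow cycle exists when the pool is large because a typical label has few heads. Let $d_g$ be the number of distinct heads of the edges labeled $g$.

\begin{observation}\label{obs:count}
Under $(*)$, we have $\sum_{g\in P}d_g<n/\eps$.
\end{observation}
\begin{proof}
Let $j\to i$ be an edge labeled $g$. Agent $i$ heavily envies $X_j\cup g$ and does not envy $X_j$, so $v_i(X_i)<(1-\eps)\bigl(v_i(X_i)+v_i(g)\bigr)$. She does not heavily envy $P$, and therefore
\[ v_i(g)>\frac{\eps}{1-\eps}\,v_i(X_i)\ge\eps\, v_i(P). \]
By additivity, fewer than $1/\eps$ goods of $P$ satisfy this for a given $i$. So fewer than $1/\eps$ labels enter each of the $n$ agents.
\end{proof}

\begin{lemma}\label{lem:greedy}
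Under $(*)$, if $|P|>\sqrt{(n\ln n)/\eps}$, then we can find a rainbow cycle in the claim graph in polynomial time.
\end{lemma}
\begin{proof}
Every vertex has an outgoing edge. If no edge is labeled, any cycle will do. Otherwise $d_g\ge1$ for all $g\in P$.

Select all unlabeled edges, and call a vertex \emph{open} while no selected edge leaves it. Process the goods $g\in P$ in any order. Each open vertex has an outgoing edge labeled $g$. Among these edges, select those that end in the most frequent head. This multiplies the number of open vertices by at most $1-1/d_g\le e^{-1/d_g}$. By the Cauchy--Schwarz inequality and Observation~\ref{obs:count},
\[ \sum_{g\in P}\frac1{d_g}\ \ge\ \frac{|P|^2}{\sum_{g\in P} d_g}\ >\ \frac{\eps|P|^2}{n}\ >\ \ln n . \]
So fewer than $n e^{-\ln n}=1$ vertices are open at the end. Every vertex now has a selected outgoing edge, and following these edges leads to a cycle. Selected edges with the same label have the same head, so this cycle is rainbow.
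\end{proof}

\paragraph{Putting it together.} Start from any $(1-\eps)$-EFX allocation, for example the empty one. While $|P|>\sqrt{(n\ln n)/\eps}$, apply $U_1$ or $U_2$ if possible, and otherwise apply $U_3$ to the cycle from Lemma~\ref{lem:greedy}. Each step is valid and takes polynomial time. It remains to count the steps.

Call a step \emph{major for $i$} if agent $i$ receives a set that she heavily envied. After such a step her value is positive. It lies in one of the $m$ intervals $[v_i(g),\,m\,v_i(g)]$, namely the one for her favorite good $g$ in her bundle. From one such step to the next, her value grows by a factor of more than $1/(1-\eps)\ge e^{\eps}$. So each interval is hit at most $1+(\ln m)/\eps$ times, and at most $nm(1+(\ln m)/\eps)$ steps are major for some agent.

Every other step is an application of $U_1$, or of $U_3$ to a cycle without labels. The former shrinks the pool and the latter leaves it unchanged. So a run of non-major steps contains at most $m$ applications of $U_1$. A cycle without labels only permutes the $n$ bundles, and each agent who moves gets a bundle she strictly prefers. So at most $n^2$ such steps occur in a row. The number of steps is thus polynomial in $n$, $m$ and $1/\eps$. This proves Theorem~\ref{thm:main}.\qed

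\section{Removing the Logarithm and Bounding the Rainbow Cycle Number}\label{sec:sharp}
In this section we prove Theorem~\ref{thm:sharp} by replacing Lemma~\ref{lem:greedy}. Fix a set of $k\ge1$ labels. A nonempty finite digraph is \emph{$k$-labeled} if each vertex has either a single outgoing edge, which is unlabeled, or exactly $k$ outgoing edges, one with each label. The claim graph is $|P|$-labeled. The \emph{heads of a label} $g$ are the heads of the edges labeled $g$, and $d_g$ is again their number.

\paragraph{Contracting a star.} Consider a $k$-labeled digraph without loops. A \emph{star} with center $c$ consists either of one unlabeled edge entering $c$, or of all edges with some label $h$ that enter $c$ (possibly none). The tails of these edges are its \emph{leaves}. To \emph{contract} the star, delete the leaves and their outgoing edges, and redirect to $c$ every remaining edge that entered a leaf. If the star has a label $h$, also delete all edges labeled $h$ from the digraph.

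\begin{observation}\label{obs:lift}
A rainbow cycle in the contracted digraph yields a rainbow cycle in the original one.
\end{observation}
\begin{proof}
The cycle enters $c$ at most once, so it has at most one redirected edge. If it has one, restore that edge's old head $x$ and insert the star edge $x\to c$. Neither $x$ nor the label of the star edge, if it has one, occurs in the contracted digraph.
\end{proof}

After a contraction, the center may be a head of many labels. We therefore mark the centers and count them separately.

\begin{lemma}\label{lem:marked}
Consider a $k$-labeled digraph without unlabeled edges, in which $s$ vertices are marked. Let $a$ be the average, over the labels, of the number of unmarked heads. If $s+2a<k+1$, then we can find a rainbow cycle in polynomial time.
\end{lemma}
\begin{proof}
We use induction on $k$. A loop is a rainbow cycle, so assume there is none. Let $h$ be a label with the fewest unmarked heads, say $b\le a$. Let $C$ be the set of the $s+b$ vertices that are marked or are heads of $h$. The edge labeled $h$ that leaves a head of $h$ ends in another head of $h$, so $|C|\ge2$. Also $s+b\le s+2a<k+1$. Hence
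\[ 2\le s+b\le k. \]
In particular, for $k=1$ there must be a loop, which settles the base case.

Let $a'$ be the average number of unmarked heads over the other $k-1$ labels. Then $a'\ge b$, and $ka=(k-1)a'+b$ gives $a'-b=k(a'-a)$.

Give each marked vertex weight $1$. Give each unmarked vertex weight $2/(k-1)$ for every label other than $h$ of which it is a head. The total weight is $s+2a'$. The weight of a star is the total weight of its center and leaves.

Consider the $s+b$ stars with label $h$ and center in $C$. Every vertex is a leaf of one of them, and every marked vertex is also the center of one. Their weights therefore sum to at least $2s+2a'$, and the heaviest has weight at least
\[ \frac{2s+2a'}{s+b}\ =\ 2+\frac{2(a'-b)}{s+b}\ \ge\ 2+\frac{2(a'-b)}{k}\ =\ 2+2(a'-a). \]
Contract this star and mark its center. The result is $(k-1)$-labeled; let $\tilde s$ and $\tilde a$ be its parameters. The center contributes $1$ to $\tilde s+2\tilde a$. A vertex outside the star gains no incoming edge, so it contributes at most its weight. Thus
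\[ \tilde s+2\tilde a\ \le\ 1+(s+2a')-\bigl(2+2(a'-a)\bigr)\ =\ s+2a-1\ <\ k. \]
The induction hypothesis and Observation~\ref{obs:lift} now give a rainbow cycle. There are fewer than $k$ contractions, and each takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:linear}
In a $k$-labeled digraph with $\sum_g d_g<k(k+1)/2$, we can find a rainbow cycle in polynomial time.
\end{lemma}
\begin{proof}
Contract unlabeled edges one at a time until there is a loop or no unlabeled edge remains. The digraph stays $k$-labeled. No $d_g$ increases, since each contraction replaces one vertex by another wherever it is a head. If there is a loop, take it. Otherwise apply Lemma~\ref{lem:marked} with $s=0$, noting that $2a=\frac2k\sum_g d_g<k+1$. In both cases, Observation~\ref{obs:lift} carries the cycle back to the original digraph.
\end{proof}

\paragraph{Unallocated goods.} Suppose that $(*)$ holds and $k=|P|\ge\sqrt{2n/\eps}$. By Observation~\ref{obs:count}, the claim graph has $\sum_g d_g<n/\eps\le k^2/2$. So Lemma~\ref{lem:linear} can replace Lemma~\ref{lem:greedy}, and the algorithm of Section~\ref{sec:main} can continue until $|P|<\sqrt{2n/\eps}$. The count of steps is unchanged.

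\paragraph{Upper bound on $R(d)$.} Let $G$ be $d$-admissible with parts $V_1,\dots,V_k$, where $k\ge2d$. If some part is a single vertex $x$, then $x$ and any of its in-neighbors in another part form a $2$-cycle, and we are done.

Otherwise, define a $k$-labeled digraph on the vertices of $G$ as follows. If $x\notin V_g$, the edge labeled $g$ leads from $x$ to one of its in-neighbors in $V_g$. If $x\in V_g$, it leads to any other vertex of $V_g$. Then $\sum_g d_g\le kd\le k^2/2$, so Lemma~\ref{lem:linear} finds a rainbow cycle. This takes time polynomial in $k$, as there are at most $k^2/2$ vertices.

Every edge with its head in $V_g$ has label $g$, so the cycle has at most one vertex in each part. In particular, it uses no edge inside a part, and its reversal is a cycle of $G$. Hence $R(d)\le2d-1$. This proves Theorem~\ref{thm:sharp}.\qed

\section{Finding Allocations with High Nash Welfare}\label{sec:nash}
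Let $X^*$ be an allocation of maximum Nash welfare. As in~\cite{CGMMM}, we take the starting allocation from a result of Caragiannis, Gravin and Huang.

\begin{theorem}[\cite{CGH}]\label{thm:CGH}
For additive valuations, there is a partial EFX allocation $Y$ with $\NW(Y)\ge\NW(X^*)/2$. Given an allocation with Nash welfare at least $\NW(X^*)/\rho$, one can compute in polynomial time a partial EFX allocation $Y$ with $\NW(Y)\ge\NW(X^*)/(2\rho)$.
\end{theorem}

An EFX allocation is also $(1-\eps)$-EFX, so we may start our algorithm from $Y$. No value decreases, and hence the output $X$ has $\NW(X)\ge\NW(Y)$. This gives the following.

\begin{theorem}
There is a $(1-\eps)$-EFX allocation $X$ that meets the bound on $|P|$ in Theorem~\ref{thm:main} (or in Theorem~\ref{thm:sharp}) and has $\NW(X)\ge\NW(X^*)/2$. Given a polynomial-time $\rho$-approximation algorithm for Nash welfare, such an allocation with $\NW(X)\ge\NW(X^*)/(2\rho)$ can be computed in time polynomial in the input size and $1/\eps$.
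\end{theorem}

The algorithm of Barman, Krishnamurthy and Vaish~\cite{BKV} achieves $\rho\approx e^{1/e}$. With it we obtain the same factor $2\rho\approx 2e^{1/e}$ as~\cite{CGMMM}.

\end{document}
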